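# A Large $\Pi^1_2$ Set by Direct Coding over $L$

Claude

*Autonomous unpublished manuscript*

This note gives a self-contained proof of the main theorem of Friedman [94], in a slightly stronger form.

**Theorem.** *There is a $\Pi^1_2$ formula $\Phi$ with the following property. For every $L$-cardinal $\kappa>0$, some ZFC-preserving class forcing, definable over $L$ from $\kappa$, adds a set of reals $X$ such that:*

(a) *$L(X)$ is a model of ZFC with the cardinals and cofinalities of $L$, in which $X$ has cardinality $\kappa$.*

(b) *$\Phi$ defines $X$ in every set-generic extension of $L(X)$.*

Friedman assumes that $\kappa$ is definable in $L$, and his formula depends on the definition. For such $\kappa$ our forcing needs no parameter. The case $\kappa=1$ is due to David [82].

Friedman's proof takes a product of forcings that code branches through specially built Souslin trees. It relies on Jensen coding (Beller-Jensen-Welch [82]) and on David's analysis of it. The simplest version of this machinery known to me is in Friedman [97], [99]. That version still attaches coding structures to strings, and proves distributivity by an induction on cardinals with successor, singular and inaccessible cases.

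We use no Souslin trees, no coding theorem and no fine structure. A condition is extended in one step, by writing the elementary diagram of a single level of $L$ at all cardinals at once, as a *constant* block. As the blocks are constant, the codings of different limit cardinals cannot collide. A single lemma on unions then gives both cofinality preservation and the absence of unwanted solutions. The text is longer than Friedman's note because it includes the coding that he quotes.

Several ideas are borrowed. Promises come from the almost disjoint coding of Jensen-Solovay [70]. Coding along scales, nonstationary restraint and the use of collapsed hulls at limit stages are Jensen's. Clause (5) below is David's trick, and diagonal supports are from Friedman [94]. The closest precedent for the extension step is Lemma 6 of Friedman [97], which writes a theory at all cardinals after a "coding delay". The last step, in which a real selects the sets it codes, follows a sketch in Friedman [99]. Localized killing of stationary sets appears, for example, in Fischer-Friedman [10].

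Friedman's first application follows by his own argument.

**Corollary** (Friedman). *If an inaccessible is consistent, then so is the Perfect Set Property for $\mathbf\Sigma^1_2$ sets together with its failure for a $\Pi^1_2$ set.*

*Proof.* Take $\kappa$ inaccessible in $L$ and force over $L(X)$ with $\mathrm{Col}(\omega,{<}\kappa)\times\mathrm{Add}(\omega,\kappa^+)$. Each real $r$ is added by a factor of size less than $\kappa$, so $\omega_1^{L[r]}<\kappa=\omega_1$. This gives the property for $\mathbf\Sigma^1_2$ sets. It fails for $X$, which has size $\aleph_1<2^{\aleph_0}$. $\dashv$

## The Proof.

Apart from textbook facts about $L$ and set forcing, we quote only the basic theorem on pretameness (M. Stanley; see Friedman [00] or Holy-Krapf-Schlicht [18]). A class forcing over $L$ is *pretame* if, for each definable sequence $\langle D_k\mid k<\lambda\rangle$ of dense classes, each condition has an extension $q$ for which there is $\langle d_k\mid k<\lambda\rangle\in L$ with $d_k\subseteq D_k$ predense below $q$. A pretame forcing satisfies the forcing theorem and preserves $ZF^-$, that is, ZF with Collection and without Power Set.

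We work in $L$ until a generic is chosen. Cardinals other than $\kappa$ are infinite, limit cardinals are uncountable, and "least" refers to $<_L$. Below a limit cardinal, *eventually* means "at all sufficiently large successor cardinals".

For a cardinal $\alpha$ and $\mu<\alpha^+$, let $\mu^*$ be the least limit ordinal $\tau>\alpha,\mu$ such that $L_\tau\models\mathrm{card}(\mu)\le\alpha$. Thus
$$\mu\ge(\alpha^+)^{L_\sigma}\text{ with }\sigma\text{ a limit ordinal}\ \Longrightarrow\ L_{\sigma+\omega}\subseteq L_{\mu^*}.\tag{$*$}$$
We need three further definitions.

*Scales.* Let $\alpha$ be a limit cardinal and $\mu<\alpha^+$. Consider the functions $f$ on the successor cardinals $\epsilon<\alpha$ with $f(\epsilon)<\epsilon^+$. At most $\alpha$ of them lie in $L_{\mu^*}$, so by diagonalization some such function eventually exceeds each of these. Let $f_\mu$ be the least one.

*Diagrams.* For $\mathcal B=(L_\sigma,\in,x,u)$ put $T(\mathcal B)=\{\langle\varphi,a\rangle\mid\mathcal B\models\varphi(a)\}$. A set $t\subseteq L_\alpha$ *describes* $\mathcal B$ if $\sigma>\alpha$, $t=T(\mathcal B)\cap L_\alpha$, and every element of $\mathcal B$ is definable in $\mathcal B$ from parameters in $L_\alpha$. Then $\mathcal B$ is the transitive collapse of a term model built from $t$. So it is unique, and belongs to every transitive $ZF^-$ model containing $t$.

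In this situation, for $\mu<\alpha^{++}$, let $e_\mu$ be the least map of $\alpha^+$ onto $\mu+1$, and put
$$t[\mu]=u_\xi(\bar\mu),\qquad\text{where }\xi=(\alpha^+)^{L_\sigma}\text{ and }\bar\mu=\mathrm{ot}(\mu\cap e_\mu''\xi).$$
Put $t[\mu]=\emptyset$ if $t$ describes nothing or the expression is meaningless.

*The sets to be killed.* For $n\ge2$ let $E_n=\{\theta\mid L_\theta\prec_{\Sigma_n}L\}$. This is a closed unbounded $\Pi_n$ class of limit cardinals, and each member of $E_3$ is a limit point of $E_2$. For $j<\alpha$, let $S^\alpha_j$ consist of those $\xi\in(\alpha,\alpha^+)$ such that $\xi^*=\sigma+\omega$ with $\sigma$ a limit ordinal, and
$$(E_2)^{L_\sigma}\text{ has order type }\omega\cdot(\langle\alpha,j,z\rangle+1)\text{ for some ordinal }z.$$
Here triples are coded by Gödel pairing. For fixed $\alpha$ these sets are pairwise disjoint.

These definitions are local. Suppose $L_\eta\models ZF^-+\mathrm{card}(\mu)\le\beta$, where $\beta<\eta$ is a cardinal. Then $L_\eta$ decides correctly whether $\mu\in S^\beta_j$. It computes $f_\mu$ if $\beta$ is a limit cardinal, and it computes $t[\mu]$ for all $t\subseteq L_\alpha$ if $\beta=\alpha^+$.

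A *test model* is a transitive set $N\models ZF^-$ such that $L^N$ has a largest cardinal, which is a successor $\rho^+$ in $L^N$ and is regular in $N$. It *kills* $j$ if $j<\rho$ and $N$ contains a club in this $\rho^+$ disjoint from the $S^\rho_j$ of $L^N$.

Let $s$ be a sequence of subsets of $L_\alpha$, of length $|s|$. As a predicate it stands for $\{(\nu,a)\mid a\in s(\nu)\}$. Put
$$N(s,\eta)=L_\eta[s\restriction\xi],\qquad \xi=(\alpha^+)^{L_\eta},$$
provided that $\xi<\eta$ exists, $\xi\le|s|$, and this structure is a test model. Otherwise $N(s,\eta)$ is undefined.

We can now define the forcing $\mathcal P_J$, for a set $J$ of ordinals. The indices $\omega\gamma+m$, $m<\omega$, form *block* $\gamma$. A condition $p$ assigns to each $j\in J$ and each cardinal $\alpha$ (a *level*) two objects:

- a *string* $p^j_\alpha$, which is a sequence of subsets of $L_\alpha$ of length less than $\alpha^+$;
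- a set of *promises* $\tilde p^j_\alpha\subseteq|p^j_{\alpha^+}|$, of size at most $\alpha$.

Only set-many of these are nonempty, and only those are recorded. We write $p^j$ for $\alpha\mapsto p^j_\alpha$. The requirements, for all $j$ and $\alpha$, are as follows.

1. At most $\alpha$ indices have a nonempty string or a promise at level $\alpha$.
2. If $\alpha$ is regular and uncountable, the levels below $\alpha$ that carry a promise form a nonstationary subset of $\alpha$.
3. If $\alpha$ is a limit cardinal and $\mu<\alpha^+$, then eventually in $\epsilon<\alpha$,
$$p^j_\epsilon(f_\mu(\epsilon))\simeq p^j_\alpha(\mu)\cap L_\epsilon.$$
Here $\simeq$ means that both sides are undefined, or both are defined and equal.
4. If $\xi\le|p^j_\alpha|$ and $\xi\in S^\alpha_{j\bmod\alpha}$, then $p^j_\alpha(\nu)\notin L_\xi$ for some $\nu<\xi$. Here $j\bmod\alpha$ is the remainder in ordinal division by $\alpha$.
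5. For all $\gamma,\eta$ there is $\delta$ such that, for every $m<\omega$, the model $N(p_\alpha^{\omega\gamma+m},\eta)$ kills $\omega\delta+m$ if it is defined.

We put $q\le p$ if the strings and promise sets of $q$ extend those of $p$, and $q$ *keeps the promises* of $p$:
$$q^j_\alpha(\nu)[\mu]\cap L_\nu=p^j_{\alpha^+}(\mu)\cap L_\nu\qquad\text{for }\mu\in\tilde p^j_\alpha\text{ and }|p^j_\alpha|\le\nu<|q^j_\alpha|.$$
This is a partial order. Both it and the notion of condition are absolute to $L_\theta$ for limit cardinals $\theta$.

**Lemma 1.** *Let $\theta$ be a limit cardinal and $\alpha\le\theta$ a cardinal. Let $L_\alpha\subseteq H\prec L_{\theta^{++}}$, where $H$ has size $\alpha$ and collapse $\pi:H\to L_\sigma$. Let $p\in H\cap L_\theta$ be a condition.*

(a) *If $\tilde p^j_\alpha\ne\emptyset$, then $\alpha,j\in H$ and $\tilde p^j_\alpha\subseteq H$.*

(b) *If $j\notin H$, then the strings of $p^j$ at levels $\le\alpha$ are empty.*

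(c) *If $j\in H$, then $p^j$ and $\pi(p^j)$ have the same strings at levels $\le\alpha$. In particular $|p^j_\alpha|<(\alpha^+)^{L_\sigma}$.*

*Proof.* Every member of $H$ of size at most $\alpha$ is a subset of $H$. With (1), this proves all three claims at levels that belong to $H$.

It remains to treat level $\alpha$ when $\alpha\notin H$. Then $\alpha$ is a limit cardinal. The least ordinal $\lambda$ of $H$ above $\alpha$ is regular, since otherwise $H\cap\lambda=\alpha$ would be cofinal in it. Every club in $\lambda$ that belongs to $H$ contains $\alpha$, so by (2) level $\alpha$ carries no promise. This gives (a).

By (3), the string at level $\alpha$ is determined by the lower strings, which gives (b). For (c), clause (3) holds of $\pi(p^j)$ in $L_\sigma$, with the true $f_\mu$. Hence $\pi(p^j)_\alpha(\mu)\simeq p^j_\alpha(\mu)$ for all $\mu<(\alpha^+)^{L_\sigma}$. The first string is shorter than $(\alpha^+)^{L_\sigma}$, so the two are equal. $\dashv$

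Here is the extension step. Let $\theta$ be a limit cardinal, let $J,x\in L_\theta$, and put $\mathcal A=(L_{\theta^{++}},\in,x)$. For a cardinal $\alpha\le\theta$, let $H_\alpha$ be the set of elements definable in $\mathcal A$ from parameters in $L_\alpha$. Let $\pi_\alpha:H_\alpha\to L_{\sigma_\alpha}$ be its collapse, and put $\xi_\alpha=(\alpha^+)^{L_{\sigma_\alpha}}$. If $\alpha\in H_\alpha$, as holds for successor $\alpha$, then $\xi_\alpha=H_\alpha\cap\alpha^+$.

Let $\beta<\theta$ be $\omega$ or a successor cardinal, and let $p\in\mathcal P_J\cap L_\theta\cap H_\beta$. The *$\mathcal A$-extension of $p$ from $\beta$* is the object $q$ obtained by making the following changes whenever $\beta\le\alpha\le\theta$ and $j\in J\cap H_\alpha$:

- prolong $p^j_\alpha$ to length $\xi_\alpha$, with the constant value $T(\mathcal A,p^j)\cap L_\alpha$;
- if $\alpha\in H_\alpha\cap\theta$, enlarge $\tilde p^j_\alpha$ to $H_\alpha\cap\alpha^{++}$.

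By Lemma 1 these changes do extend the old strings and promise sets.

**Lemma 2.** *$q$ is a condition and $q\le p$.*

*Proof.* The new promises lie below $\xi_{\alpha^+}=|q^j_{\alpha^+}|$. Clause (1) holds because $H_\alpha$ has size $\alpha$. Clause (2) holds because, for inaccessible $\lambda\le\theta$, club many $\alpha<\lambda$ satisfy $H_\alpha\cap\lambda=\alpha$.

For (3) we may assume $\beta<\alpha\le\theta$ and $j\in H_\alpha$, as otherwise nothing relevant has changed. Since $H_\alpha=\bigcup_{\epsilon<\alpha}H_\epsilon$, eventually $j\in H_\epsilon$. The case $\mu<|p^j_\alpha|$ is inherited from $p$.

Suppose $|p^j_\alpha|\le\mu<\xi_\alpha$. By locality $f_\mu=\pi_\alpha(h)$ for some $h\in H_\alpha$. Eventually $h\in H_\epsilon$, and then $f_\mu(\epsilon)=h(\epsilon)<\xi_\epsilon$. By (3) for $p$, eventually $f_\mu(\epsilon)\ge|p^j_\epsilon|$. So eventually both sides of (3) equal $T(\mathcal A,p^j)\cap L_\epsilon$.

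Suppose $\mu\ge\xi_\alpha$. The function $\epsilon\mapsto\xi_\epsilon$ below $\alpha$ can be read off the satisfaction relation of $(L_{\sigma_\alpha},\in,\pi_\alpha(x))$, so it lies in $L_{\sigma_\alpha+\omega}$. By $(*)$, $f_\mu$ eventually exceeds it, and both sides of (3) are undefined.

Now let $t$ be the new value in $q^j_\alpha$. It describes $(L_{\sigma_\alpha},\in,\pi_\alpha(x),\pi_\alpha(p^j))$. Hence any transitive $ZF^-$ model containing $t$ has height greater than $\sigma_\alpha$. In particular $t\notin L_{\sigma_\alpha}$, which gives the new instances of (4).

Clause (5) has no new instances. Indeed, suppose $N(q^j_\alpha,\eta)$ is defined and $(\alpha^+)^{L_\eta}>|p^j_\alpha|$. This model contains $t$, so $\eta\ge\sigma_\alpha+\omega$. But $\sigma_\alpha$ has size $\alpha$ in $L_{\sigma_\alpha+\omega}$, so $(\alpha^+)^{L_\eta}>\sigma_\alpha>|q^j_\alpha|$, a contradiction.

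Finally let $\mu\in\tilde p^j_\alpha$. By Lemma 1, $\alpha,\mu\in H_\alpha$. So $\pi_\alpha(\alpha^+)=\xi_\alpha$ and $\pi_\alpha(\mu)=\mathrm{ot}(\mu\cap e_\mu''\xi_\alpha)$. Therefore
$$t[\mu]=\pi_\alpha(p^j_{\alpha^+}(\mu))=p^j_{\alpha^+}(\mu)\cap L_{\xi_\alpha},$$
and the promise is kept. $\dashv$

The next lemma will be applied both to the generic and to collapsed chains of conditions. Let $M$ be $L$ or the transitive collapse of some $H\prec_{\Sigma_2}L$. Until the end of the lemma, cardinals, conditions and the definitions above are taken in $M$. The facts about $L$ that we use hold in each $L_\theta$, $\theta$ a limit cardinal, and so pass to $M$.

Let $G$ be a directed family of conditions of $\mathcal P_J^M$, and put $g^j_\beta=\bigcup_{p\in G}p^j_\beta$. Call $G$ *full from* a cardinal $\alpha$ if, for every block, every cardinal $\beta\ge\alpha$, and all $\zeta<\beta^+$ and $\mu<\beta^{++}$, a single $p\in G$ has $\zeta<|p^j_\beta|$ and $\mu\in\tilde p^j_\beta$ for all $j\in J$ in that block.

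In that case, for $\beta>\alpha$, $\mu<\beta^+$ and $a\in L_\beta$, clause (3) and the promises give
$$a\in g^j_\beta(\mu)\iff\begin{cases}a\in g^j_\epsilon(f_\mu(\epsilon))\text{ eventually},&\beta\text{ a limit cardinal},\\ a\in g^j_\epsilon(\nu)[\mu]\text{ for all large }\nu<\beta,&\beta=\epsilon^+.\end{cases}\tag{$**$}$$

**Lemma 3.** *If $G$ is full from $\alpha$, then the sequences $g^j_\alpha$ satisfy (5) for all $\gamma,\eta\in M$.*

*Proof.* Fix $\gamma,\eta$, and consider those $j=\omega\gamma+m$ for which $N=N(g^j_\alpha,\eta)$ is defined. We may assume there is one. Let $(\rho^+)^{L_\eta}$ be the largest cardinal of $L_\eta$, with $\rho$ a cardinal of $L_\eta$. Put $\beta=\mathrm{card}^M(\rho)\ge\alpha$ and $\zeta=(\beta^+)^{L_\eta}$.

By condensation, $L_\eta$ and $M$ have the same cardinals up to $\beta$. By locality, $N$ can therefore carry out the recursion $(**)$, and $g^j_\beta\restriction\zeta\in N$.

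Suppose $\zeta<(\beta^+)^M$. Choose $p\in G$ whose strings at level $\beta$ in block $\gamma$ are longer than $\zeta$. Let $\delta$ witness (5) for $p$ at $\beta,\gamma,\eta$. For each $j$ under consideration, $L_\eta[p^j_\beta\restriction\zeta]$ is an inner model of $N$, and so is a test model. It kills $\omega\delta+m$, and hence so does $N$.

Suppose $\zeta=(\beta^+)^M$. Then $\rho=\beta$, $\zeta$ is regular in $N$, and all values of $g^j_\beta$ lie in $L_\zeta$. So
$$\{\xi<\zeta\mid g^j_\beta(\nu)\in L_\xi\text{ for all }\nu<\xi\}$$
is a club belonging to $N$. By (4) it witnesses that $N$ kills $j\bmod\beta$. Take $\delta$ with $\omega\delta=\omega\gamma\bmod\beta$. $\dashv$

We turn to descending chains. Fix $n\ge2$, a condition $p(0)$, and cardinals $\beta\le\lambda$, where $\beta$ is $\omega$ or a successor. For $k<\lambda$ let $\alpha_k$ be the least cardinal that is $\ge\beta$ and $>k$.

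Let $F$ assign to each descending sequence $\langle p(l)\mid l\le k\rangle$ starting at $p(0)$ an extension of $p(k)$ that agrees with $p(k)$ at levels below $\alpha_k$. Assume that $F$ is $\Sigma_n$ in a finite tuple $x$ whose entries include $J,\beta,\lambda,p(0)$. The *chain of $F$* is defined as follows, for as long as it consists of conditions.

- $\theta_k$ is the least member of $E_n$ with $x\in L_{\theta_k}$ and $\theta_k>\sup_{l<k}\theta_l$, and $\mathcal A_k=(L_{\theta_k^{++}},\in,x)$.
- $p(k+1)$ is the $\mathcal A_k$-extension of $F(\langle p(l)\mid l\le k\rangle)$ from $\alpha_k$.
- At a limit $i\le\lambda$, $p(i)$ is the componentwise union of the earlier terms.

If $\theta\in E_n$ and $x\in L_\theta$, then $L_\theta$ defines $E_n\cap\theta$, is closed under $F$, and computes $F$ correctly. So it computes, by one fixed formula, all stages $k$ with $\theta_k<\theta$. It follows that $\langle p(l)\mid l\le k\rangle$ and its image under $F$ lie in $L_{\theta_k}$ and are definable in $\mathcal A_k$. Thus Lemma 2 applies at successor steps.

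Suppose a limit stage $i$ is reached. Put $q=p(i)$ and $\Theta=\sup_{k<i}\theta_k$. Call a cardinal $\alpha$ *active* if $\sup_{k<i}\alpha_k\le\alpha<\Theta$. Note that then $i\le\alpha$.

For active $\alpha$ and $\theta_k\ge\alpha$, let $H^k$ be the hull $H_\alpha$ formed in $\mathcal A_k$. If $k<l<i$ then $\mathcal A_k\in H^l$, so $H^k\subseteq H^l\cap L_{\theta_l}\prec_{\Sigma_n}L$. Hence $H=\bigcup_{k<i}H^k\prec_{\Sigma_n}L$. Let $\pi:H\to M=L_\sigma$ be the collapse, and call $\xi=(\alpha^+)^M$ the *top* at $\alpha$.

**Lemma 4.** *At each active $\alpha$ we have $\xi^*=\sigma+\omega$, and $|q^j_\alpha|=\xi$ for $j\in J\cap H$. Moreover $q$ satisfies (1)–(5), except possibly (4) at the tops. If $n\ge3$, then $q$ is a condition.*

When $q$ is a condition, it clearly extends every earlier $p(k)$.

*Proof.* A level $\epsilon$ is not changed from stage $\epsilon$ on. So if it carries a promise in $q$, it does so in some $p(k)$ with $k<\epsilon$. Clause (2) follows, since diagonal unions of nonstationary sets are nonstationary.

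At a level below some $\alpha_k$, the remaining clauses are inherited from $p(k)$. At levels $\ge\Theta$ everything is empty, and only (3) at $\Theta$ needs checking. It holds because $\epsilon\mapsto|q^j_\epsilon|$ is definable over $L_\Theta$, and so is eventually exceeded by every $f_\mu$.

Let $\alpha$ be active. The size restrictions and (1) hold because $i\le\alpha$. Each block is contained in $H$ or disjoint from it. By Lemma 1, applied to the models $H\cap L_{\theta_k^{++}}$, we may ignore blocks of the second kind. For $j\in H$ the same lemma shows that $p(k)^j$ and $\pi(p(k)^j)$ agree at levels $\le\alpha$.

The family $\{\pi(p(k))\mid k<i\}$ is full from $\alpha$ over $M$. To see this, take a block, a cardinal $\epsilon\ge\alpha$, and ordinals $\zeta<\epsilon^+$ and $\mu<\epsilon^{++}$, all in $H$. They lie in some $H^k\cap L_{\theta_k}$, and then $p(k+1)$ has the required lengths and promises. In particular $|q^j_\alpha|=\xi$ for $j\in J\cap H$, and (4) below $\xi$ is inherited.

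The sequence $\langle\pi(\theta_k),\pi(p(k))\mid k<i\rangle$ is definable over $M$: it is what the levels $L_\theta$, $\theta\in E_n^M$, compute from $\pi(x)$. Every element of $M$ is definable in some $\pi(\mathcal A_k)$ from parameters in $L_\alpha$. As $i\le\alpha$, a map of $\alpha$ onto $M$ is definable over $M$. So $\xi^*=\sigma+\omega$.

Clause (3) is inherited for $\mu<\xi$. For $\mu\ge\xi$ it follows from $(*)$, because the function $\epsilon\mapsto|q^j_\epsilon|$ below $\alpha$ is definable over $M$.

Clause (5) for $\eta<\sigma$ is Lemma 3. It is vacuous for $\eta=\sigma$, since $M$ has no largest cardinal. It is also vacuous for $\eta>\sigma$, since $\xi$ is collapsed in $L_{\sigma+\omega}$.

Finally, if $n\ge3$, then each $\pi(\theta_k)$ is a limit point of $E_2^M$. So $E_2^M$ has no final segment of order type $\omega$, and $\xi$ belongs to none of the sets $S^\alpha_j$. Thus (4) holds at the tops too. $\dashv$

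**Lemma 5.** *Let $\lambda$ be a cardinal and $\langle D_k\mid k<\lambda\rangle$ a definable sequence of dense classes. Every $p$ has an extension $q$ for which there is a sequence of sets $d_k\subseteq D_k$, each of size at most $\lambda$ and predense below $q$.*

*Proof.* First let $D$ be a single dense class, and let $\alpha$ be $\omega$ or a successor cardinal. We find $q\le p$, agreeing with $p$ below $\alpha$, and a set $d\subseteq D$ of size at most $\alpha$ that is predense below $q$.

The *stem* of a condition is the following function. Its domain is the set of blocks having a nonempty string or a promise below $\alpha$. Its value at such a block is the array of that block's strings below $\alpha$. By (1) a stem has size less than $\alpha$, and its values lie in $L_\alpha$.

Run a chain from $p$ with $\beta=\lambda=\alpha$, choosing conditions $r_k$ on the way. Let $\Gamma_k$ be the union of the domains of the stems of the $r_l$, $l<k$. At stage $k$ we consider a partial function $u_k$ from $\Gamma_k$ to $L_\alpha$. We arrange that each partial function from any $\Gamma_l$ to $L_\alpha$ is considered cofinally often. (Number the blocks in order of appearance, and use a fixed list of $L_\alpha$ with cofinal repetitions.)

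If some $r\le p(k)$ in $D$ has a stem whose restriction to $\Gamma_k$ is $u_k$, let $r_k$ be the least such $r$. Then let $F$ return $p(k)$ below $\alpha$ together with $r_k$ from $\alpha$ on. This is a condition extending $p(k)$, because $\alpha$ is not a limit cardinal and (2), (3) ignore bounded changes. If there is no such $r$, let $F$ return $p(k)$. For large $n$, Lemma 4 shows that the chain reaches a condition $q=p(\alpha)$. Let $d$ be the set of the $r_k$.

Suppose $r\le q$ is in $D$ and has stem $w$. By regularity, $\mathrm{dom}(w)\cap\bigcup_k\Gamma_k\subseteq\Gamma_l$ for some $l<\alpha$. Take $k\ge l$ with $u_k=w\restriction\Gamma_l=w\restriction\Gamma_k$. Then $r_k$ exists, and its stem agrees with $w$ on their common domain.

The componentwise union of $r$ and $r_k$ is now a condition. From $\alpha$ on it equals $r$, and below $\alpha$ each block has the strings of $r$ or those of $r_k$. It extends both conditions: $r$ extends $r_k$ from $\alpha$ on, and below $\alpha$ either condition gains entries only in blocks where it has no promises below $\alpha$. So $d$ is predense below $q$.

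For the lemma, run a chain of length $\lambda$ from $p$ with $\beta=\omega$ and $n$ large. At stage $k$, let $F$ return the least extension of the kind just obtained, for $D_k$ and $\alpha=\alpha_k\le\lambda$. $\dashv$

Thus $\mathcal P_J$ is pretame. Let $G$ be generic. By Lemma 5, each function from $\lambda$ to the ordinals in $L[G]$ has its range covered by a constructible set of $L$-cardinality $\lambda$. So cofinalities and cardinals are preserved.

By Lemma 2, with $x$ listing the relevant objects, $G$ is full from $\omega$. Put
$$A=\{(j,\nu,a)\mid a\in g^j_\omega(\nu)\}.$$
By $(**)$, the whole array $g$ is definable in $L[A]$. So is $G$, because it consists of those $p$ whose strings $g$ extends and whose promises $g$ keeps. Indeed, given such a $p$, Lemmas 1 and 2 with $p$ listed in $x$ yield $r\in G$ whose lengths and promise sets are at least those of $p$. Then $r\le p$.

Hence $L[G]=L[A]$. This model has arbitrarily large cardinals and $A$ is a set, so condensation gives Power Set. Thus $L[A]\models ZFC$.

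**Lemma 6.** *Let $\alpha$ be a successor cardinal, $\emptyset\ne J'\subseteq J\subseteq\alpha$ with $J'\in L$, and $j\in\alpha\setminus J'$. Then $S^\alpha_j$ is stationary in $L[A\restriction J']$.*

*Proof.* We first check that the restrictions to $J'$ of members of $G$ generate a $\mathcal P_{J'}$-generic. By Lemma 2, densely many $p$ have strings of equal length within each block and level. For such $p$, let $r\le p\restriction J'$ in $\mathcal P_{J'}$. Then $r\cup p\restriction(J\setminus J')$ is a condition below $p$. Only (5) needs comment: it is inherited from $p$ if $\eta$ refers to an initial segment within the common length, and from $r$ otherwise. This proves genericity, so we may assume $J'=J$.

Work in $L$, and let $p$ force that $\dot C$ is a club in $\alpha^+$. By Lemma 5, after extending $p$, there is a set $d$ of pairs $(r,\zeta)$ with $r\Vdash\zeta\in\dot C$ such that, for each $\nu<\alpha^+$, the $r$ paired with some $\zeta>\nu$ are predense below $p$.

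Run a chain from $p$ with $n=2$ and $\beta=\lambda=\omega$. At stage $k$ take the least triple $(p',r,\zeta_k)$ such that $(r,\zeta_k)\in d$, $p'\le p(k),r$, and $\zeta_k$ exceeds the lengths of all strings of $p(k)$ at level $\alpha$. Let $F$ return $p'$. This $F$ is $\Sigma_2$, since it is computed in any sufficiently large $L_\theta$, $\theta$ a limit cardinal.

Let $x$ list $J,\omega,p,d,\alpha,j,z,\theta$, where $\theta\in E_2$ satisfies $\mathrm{ot}(E_2\cap\theta)=\omega\cdot\langle\alpha,j,z\rangle$, and $z$ is so large that the first six entries lie in $L_\theta$. The $\theta_k$ are then the next $\omega$ members of $E_2$. So at each active level $\epsilon$ of stage $\omega$,
$$\mathrm{ot}(E_2^M)=\omega\cdot(\langle\pi(\alpha),\pi(j),\pi(z)\rangle+1).$$

If $\epsilon>\alpha$, then $\pi(\alpha)=\alpha<\epsilon$. If $\epsilon<\alpha$, then $\pi(\alpha)>\epsilon$, because $H$ contains the cardinal predecessor of $\alpha$. In both cases the top at $\epsilon$ lies in none of the sets $S^\epsilon_{j'}$. At level $\alpha$ the collapse fixes $\alpha$ and $j$, so the top $\xi$ lies in $S^\alpha_j$. Clause (4) permits this, as $j\notin J\subseteq\alpha$.

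By Lemma 4, $p(\omega)$ is a condition. Each $\zeta_k$ is definable in $\mathcal A_k$, so $\zeta_k<\xi$. The lengths at level $\alpha$ converge to $\xi$, so $\sup_k\zeta_k=\xi$. Hence $p(\omega)\Vdash\xi\in\dot C\cap S^\alpha_j$. $\dashv$

It remains to add the reals. Take $J=\omega\cdot\kappa$. Let $c_\nu$ be the $\nu$-th element of $2^\omega$ in $L$. For $n<\omega$, $\nu<\omega_1$ and $a\in L_\omega$, let $b(n,\nu,a)$ be the set of integer codes of the triples $(n,a,c_\nu\restriction k)$, $k<\omega$. These sets are infinite and almost disjoint.

In $L[A]$ define $\mathcal Q_\gamma$ for $\gamma<\kappa$. A condition is a pair $(s,y)$, where $s\in2^{<\omega}$ and $y$ is a finite set of triples $(n,\nu,a)$ with
$$n<|s|\quad\text{and}\quad a\in g_\omega^{\omega\gamma+2n+s(n)}(\nu).$$
An extension lengthens $s$ and enlarges $y$, but puts no new $1$ in $b(n,\nu,a)$ for $(n,\nu,a)\in y$. Conditions with the same $s$ are compatible, so the finite support product $\mathcal Q$ of the $\mathcal Q_\gamma$ is ccc.

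Let $\vec R=\langle R_\gamma\mid\gamma<\kappa\rangle$ be the reals added by $\mathcal Q$, and let $X$ be their set. By density they are distinct, and
$$a\in g_\omega^{\omega\gamma+2n+R_\gamma(n)}(\nu)\iff R_\gamma\text{ has only finitely many 1's in }b(n,\nu,a).$$
The formula of the Theorem is:

> $\Phi(R)$: for every countable $\eta$, if $L_\eta[R]$ is a test model, then there is $\delta$ such that $L_\eta[R]$ kills $\omega\delta+2n+R(n)$ for all $n<\omega$.

This is $\Pi^1_2$. By Löwenheim-Skolem it is equivalent to the same statement about all ordinals $\eta$.

Each $R_\gamma$ satisfies the statement about all $\eta$, and so satisfies $\Phi$ in every extension. For suppose $L_\eta[R_\gamma]$ is a test model, and let $j=\omega\gamma+2n+R_\gamma(n)$. The model recovers $g^j_\omega\restriction\omega_1^{L_\eta}$ by the equivalence above. So $N(g^j_\omega,\eta)$ is defined and is contained in it. Lemma 3, with $M=L$, gives one $\delta$ that works for all $n$.

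For the converse, let $\alpha>\kappa$ be a successor cardinal, and let $j=\omega\delta+2n+i<\alpha$ with $i<2$. We claim that
$$S^\alpha_j\text{ is nonstationary in }L[\vec R]\ \Longrightarrow\ \delta<\kappa\text{ and }i=R_\delta(n).$$
If $\delta\ge\kappa$, put $J'=J$. If $\delta<\kappa$ and $i\ne R_\delta(n)$, put $J'=J\setminus\{j\}$, and note that below a condition deciding $R_\delta(n)$ the definition of $\mathcal Q$ does not mention $g^j_\omega$. In either case $\vec R$ lies in a ccc extension of $L[A\restriction J']$. By Lemma 6, $S^\alpha_j$ is stationary there. This proves the claim.

Now let $\Phi(R)$ hold in a set-generic extension of $L[\vec R]$. Choose a successor cardinal $\alpha$ above $\kappa$ and above the size of the forcing. Then $L_{\alpha^{++}}[R]$ is a test model with $\rho=\alpha$. Let $\delta$ be a witness for it. All the sets $S^\alpha_{\omega\delta+2n+R(n)}$ are nonstationary in the extension. As the forcing is small, they were already nonstationary in $L[\vec R]$. By the claim, $\delta<\kappa$ and $R=R_\delta$.

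Applied to the trivial forcing, this argument shows that $\gamma$ is the unique witness for $L_{\alpha^{++}}[R_\gamma]$. So $\vec R$ is definable in $L(X)$, and $L(X)=L[\vec R]$. This gives (b). Since $L\subseteq L(X)\subseteq L[A][\vec R]$, and the last model has the cofinalities of $L$, it also gives (a). The forcing $\mathcal P_{\omega\cdot\kappa}*\dot{\mathcal Q}$ is definable from $\kappa$, and the Theorem is proved. $\dashv$

**Remarks.** A test model need not have the same cardinals as its $L$. This matters in (b), since a set-generic real may collapse cardinals.

Friedman [94] also remarks that his generic exists outright if $0^\#$ does, and modifies his forcing to obtain long $\Pi^1_2$ well-orderings. Neither is part of his main theorem, and neither is reproved here.
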